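\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NA}{\mathfrak{B}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Proj}{\operatorname{Proj}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On Nichols algebras that are singular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coordinate ring $\F[x,y,z]/(z^2-xy)$ of the quadratic cone is shown to be the Nichols algebra of a rigid three-dimensional braided vector space, for a one-parameter family of braidings of Hecke type. Thus a Nichols algebra which is a domain of finite Gelfand--Kirillov dimension need not be Artin--Schelter regular. This answers a question of Andruskiewitsch in the negative.

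The example comes from a general construction of solutions of the Yang--Baxter equation. In characteristic zero, it realises every elliptic curve as the projective spectrum of a Nichols domain with rigid braiding, and every projective variety as the singular locus of such a spectrum. Without rigidity, it also gives Nichols domains that are not Gorenstein.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional vector space over a field $\F$. A braiding on $V$ is an invertible operator $\tau$ on $V\otimes V$ such that
\begin{equation}\label{eq:ybe}
\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2,\qquad \tau_1:=\tau\otimes\id_V,\quad \tau_2:=\id_V\otimes\tau .
\end{equation}
It determines the Nichols algebra $\NA(V)$, the unique connected graded braided Hopf algebra which is generated by $V$ in degree one and has no primitive elements outside $V$, see~\cite{HS}. The flip $u\otimes v\mapsto v\otimes u$ gives the polynomial algebra in characteristic zero. The braidings of most interest are the rigid ones, which are those coming from Yetter--Drinfel'd modules over Hopf algebras with bijective antipode~\cite{Tak}.

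The familiar Nichols algebras that are domains of finite Gelfand--Kirillov (GK) dimension all resemble polynomial algebras. They include the quantum affine spaces, the positive parts of quantised enveloping algebras at a generic parameter~\cite{Ros}, the Jordan plane, and the Laistrygonian domains found in the classification over abelian groups~\cite{AAH,ABDF}. Each of these is regular in the sense of Artin and Schelter~\cite{ArS}, and so are the quantum planes in the list of~\cite{AG} for $\dim(V)=2$. Andruskiewitsch has asked whether this is a general fact, see the survey~\cite{And}:
\begin{quote}
\emph{If a Nichols algebra is a domain of finite GK dimension, is it Artin--Schelter regular?}
\end{quote}
For enveloping algebras of finite-dimensional positively graded complex Lie superalgebras, the absence of zero divisors does imply finite global dimension~\cite{AL}. A Hopf structure alone is known to be insufficient. Price~\cite{Pri} found enveloping algebras of colour Lie superalgebras, and Goodearl and Zhang~\cite{GZ} found noetherian Hopf algebras, which are domains of infinite global dimension. Both constructions depend on nonzero (skew-)primitive powers of the generators, and a Nichols algebra has no such elements.

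Here we prove that the answer is negative, even for commutative algebras and rigid braidings. The smallest of our examples is
\begin{equation}\label{eq:cone}
\NA(V)\simeq\F[x,y,z]/(z^2-xy),
\end{equation}
a noetherian domain of GK dimension two and infinite global dimension. In characteristic zero, one can take for $\tau$ the operator which flips all tensor products of two basis vectors, with the single exception
\begin{equation}\label{eq:cone-braiding}
\tau(z\otimes z)=-z\otimes z+x\otimes y+y\otimes x .
\end{equation}
More generally, we attach a braiding of Hecke type to any commutative graded algebra with a suitable ordered set of generators, and we recover that algebra as the Nichols algebra. The construction shows that regularity fails badly. Over an algebraically closed field of characteristic zero, the singular locus of $\Proj\NA(V)$ can be any projective variety, with $\NA(V)$ a domain and $\tau$ rigid. If rigidity is dropped, then all Veronese subalgebras of $\F[u,v]$ occur, so that the Gorenstein half of Artin--Schelter regularity fails as well.

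Our braidings are related to several known ones. Their leading part is a standard Hecke $R$-matrix, normalised so that the underlying algebra does not depend on the parameter. This normalisation is the one behind the quantum group of Dipper and Donkin~\cite{DD}, and, up to signs, it is used for exterior algebras by Kashaev and Mangazeev~\cite{KM}. The correction terms extend the Yang--Baxter operators which Nuss~\cite{Nus} and D\u asc\u alescu and Nichita~\cite{DN} associate with a unital algebra: the unit is replaced by a space of central variables. In the rigid case, these terms have the shape of those in the Cremmer--Gervais matrices~\cite{CG} and in the twists by odd elements of~\cite{AEG}. The fact that Nichols algebras of Hecke type are quadratic goes back to Gurevich~\cite{Gur}, see also~\cite{AnS}.

\subsection*{Outline}
Section~\ref{sec:prelim} contains the definitions and three general lemmas. In Section~\ref{sec:construction}, we construct the braidings and identify their Nichols algebras (Theorem~\ref{thm:main}). Section~\ref{sec:rigid} deals with rigidity and homological properties. In Section~\ref{sec:domains}, we deduce Theorems~\ref{thm:counterexample}, \ref{thm:singular} and~\ref{thm:veronese}, and then write out examples with three and four generators.

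\section{Nichols algebras and operators of Hecke type}\label{sec:prelim}

\subsection{Definitions and notation}
For $\tau\in\operatorname{End}(V\otimes V)$, we write $\tau_j$ for its action on the factors $j$ and $j+1$ of $V^{\otimes k}$. Suppose that $\tau$ is a braiding. For a permutation $\sigma\in\mathfrak{S}_k$ with a reduced expression $s_{j_1}\cdots s_{j_l}$, the operator $\tau_\sigma:=\tau_{j_1}\cdots\tau_{j_l}$ depends only on $\sigma$. We use the following standard description of the Nichols algebra~\cite{Sch,HS}:
\begin{equation}\label{eq:nichols}
\NA(V)=T(V)\Big/\bigoplus_{k\ge2}\ker\Sigma_k,\qquad \Sigma_k:=\sum_{\sigma\in\mathfrak{S}_k}\tau_\sigma .
\end{equation}
A \emph{Nichols domain} is a Nichols algebra without zero divisors.

Let $\B$ be a basis of $V$ with dual basis $\{a^*\mid a\in\B\}$, and write $\tau(a\otimes b)=\sum_{u,v\in\B}\tau_{a,b}^{u,v}\,u\otimes v$. The braiding is \emph{rigid} if the linear map
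\begin{equation}\label{eq:flat}
\tau^\flat\colon V^*\otimes V\to V\otimes V^*,\qquad
\tau^\flat(u^*\otimes a)=\sum_{b,v\in\B}\tau_{a,b}^{u,v}\,v\otimes b^*,
\end{equation}
is invertible.

For a connected graded algebra $A=\bigoplus_{k\ge0}A^k$ with $A^1=V$, we denote the multiplication maps and the Hilbert series by
\begin{equation}
\mu_k\colon V^{\otimes k}\to A^k,\qquad h_A(t):=\sum_{k\ge0}\dim(A^k)t^k .
\end{equation}
Such an algebra is \emph{Artin--Schelter regular} if it has finite GK dimension, finite global dimension, and $\bigoplus_i\operatorname{Ext}^i_A(\F,A)$ is one-dimensional. For a commutative noetherian $A$, the last condition says that $A$ is Gorenstein.

We set
\begin{equation}
[k]_p:=1+p+\dots+p^{k-1},\qquad [k]_p^!:=[1]_p[2]_p\cdots[k]_p=\sum_{\sigma\in\mathfrak{S}_k}p^{\ell(\sigma)},
\end{equation}
where $\ell$ is the length function. A scalar $p\in\F^\times$ is \emph{admissible} if $[k]_p\ne0$ for all $k\ge1$. This means that either $p$ is not a root of unity, or $p=1$ and $\F$ has characteristic zero. An operator $\tau$ is of \emph{Hecke type} with parameter $p\in\F^\times$ if
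\begin{equation}\label{eq:hecke}
(\tau+1)(\tau-p)=0 .
\end{equation}
Such an operator is invertible.

\subsection{Three lemmas}
The first lemma reduces the Yang--Baxter equation to a check on a few vectors.

\begin{lemma}\label{lem:defect}
Let $\tau\in\operatorname{End}(V\otimes V)$ satisfy~\eqref{eq:hecke}, and put
\begin{equation}
D:=\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2\in\operatorname{End}(V^{\otimes3}).
\end{equation}
Then
\begin{equation}\label{eq:defect}
D\tau_1=(p-1-\tau_2)D,\qquad D\tau_2=(p-1-\tau_1)D .
\end{equation}
In particular, $\ker D$ is stable under $\tau_1$ and $\tau_2$.
\end{lemma}
\begin{proof}
Since $\tau_j^2=(p-1)\tau_j+p$, we have
\begin{align}
D\tau_1&=(p-1)\tau_1\tau_2\tau_1+p\,\tau_1\tau_2-\tau_2\tau_1\tau_2\tau_1,\\
\tau_2D&=\tau_2\tau_1\tau_2\tau_1-(p-1)\tau_2\tau_1\tau_2-p\,\tau_1\tau_2 .
\end{align}
The sum of the right-hand sides is $(p-1)D$, which gives the first identity. The second one follows by exchanging the indices.
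\end{proof}

\begin{lemma}\label{lem:recognition}
Let $\tau$ be a braiding of Hecke type with admissible parameter $p$. Let $A$ be a connected graded algebra generated by $A^1=V$ such that
\begin{equation}\label{eq:kernel}
\ker\mu_k=\sum_{j=1}^{k-1}(\tau_j-p)V^{\otimes k},\qquad\forall k\ge2 .
\end{equation}
Then the identity map of $V$ extends to an isomorphism of graded algebras $\NA(V)\simeq A$.
\end{lemma}
\begin{proof}
This is the quadraticity result of~\cite{Gur,AnS}, and we recall the argument. Splitting $\mathfrak{S}_k$ into cosets of $\{1,s_j\}$, we obtain
\begin{equation}
\Sigma_k=\Big(\sum_{\ell(\sigma s_j)>\ell(\sigma)}\tau_\sigma\Big)(1+\tau_j).
\end{equation}
Hence $\Sigma_k(\tau_j-p)=0$, and $\ker\mu_k\subseteq\ker\Sigma_k$. Conversely, \eqref{eq:kernel} gives $\mu_k\tau_j=p\mu_k$, so that $\mu_k\Sigma_k=[k]_p^!\,\mu_k$. As $[k]_p^!\ne0$, we get $\ker\Sigma_k\subseteq\ker\mu_k$. The statement follows from~\eqref{eq:nichols}.
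\end{proof}

\begin{lemma}\label{lem:hilbert}
If a connected graded noetherian algebra $A$ has finite global dimension, then $1/h_A(t)$ is a polynomial.
\end{lemma}
\begin{proof}
The minimal graded free resolution of the trivial module $\F$ has finite length and finitely generated terms. The alternating sum of their Hilbert series equals $1$, and it has the form $P(t)h_A(t)$ with $P$ a polynomial.
\end{proof}

\section{Braidings associated with commutative algebras}\label{sec:construction}

\subsection{Block bases}
Let $A$ be a connected graded commutative algebra, and let $\B$ be a finite linearly ordered basis of $V=A^1$ with a partition
\begin{equation}
\B=\B_0\sqcup\B_1\sqcup\dots\sqcup\B_n .
\end{equation}
We assume that $\B_1,\dots,\B_n$ are nonempty intervals of $\B$, and we call them \emph{blocks}. The set $\B_0$ is not counted as a block, and it need not be an interval. A pair $(a,b)\in\B^2$ is \emph{bound} if $a$ and $b$ lie in the same block, the case $a=b$ included. All other pairs are \emph{free}.

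A \emph{word} is a tensor $a_1\otimes\dots\otimes a_k$ with all $a_j\in\B$. It is \emph{normal} if $a_1\le\dots\le a_k$ and all the pairs $(a_j,a_{j+1})$ are free. Since blocks are intervals, a weakly increasing word is normal exactly when each block occurs in at most one of its positions.

We say that $\B$ is a \emph{block basis} of $A$ if the following conditions hold.
\begin{itemize}
\item[(B1)] The products $a_1\cdots a_k$ over all normal words, $k\ge0$, form a basis of $A$.
\item[(B2)] For $i\ge1$ and $a,b\in\B_i$, the element $ab$ is a linear combination of products $uv$ with $u\in\B_0$ and $v\in\B_0\cup\B_i$.
\end{itemize}
A block basis is \emph{narrow} if it also satisfies the following condition.
\begin{itemize}
\item[(B3)] Each block $\B_i$ has an immediate predecessor $x_i^-\in\B_0$ and an immediate successor $x_i^+\in\B_0$ in $\B$, and (B2) holds with $\B_0$ replaced by $\{x_i^-,x_i^+\}$.
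\end{itemize}
For instance, the algebra in~\eqref{eq:cone} has the narrow block basis $x<z<y$ with the single block $\{z\}$.

For a bound pair $(a,b)$, condition (B1) gives a unique linear combination of normal words
\begin{equation}
\omega_{a,b}=\sum_{u\otimes v\ \text{normal}}m_{a,b}^{u,v}\,u\otimes v\qquad\text{such that}\qquad \mu_2(\omega_{a,b})=ab .
\end{equation}
By (B2), each word occurring in $\omega_{a,b}$ has a letter in $\B_0$.

\subsection{An operator of Hecke type}
For the rest of this section, we fix a block basis and an admissible scalar $p$. We define $\tau\in\operatorname{End}(V\otimes V)$ by
\begin{equation}\label{eq:tau}
\tau(a\otimes b)=
\begin{cases}
p\,b\otimes a&\text{if $(a,b)$ is free and $a\le b$};\\[2pt]
b\otimes a+(p-1)\,a\otimes b&\text{if $(a,b)$ is free and $a>b$};\\[2pt]
-a\otimes b+\sum m_{a,b}^{u,v}\,(u\otimes v+p\,v\otimes u)&\text{if $(a,b)$ is bound}.
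\end{cases}
\end{equation}
In view of the first line, the third one can be rewritten as
\begin{equation}\label{eq:bound}
(\tau+1)(a\otimes b-\omega_{a,b})=0 .
\end{equation}

\begin{lemma}\label{lem:hecke}
The operator~\eqref{eq:tau} satisfies~\eqref{eq:hecke}, and $\mu_2\tau=p\mu_2$.
\end{lemma}
\begin{proof}
For $a\in\B_0$, we have $\tau(a\otimes a)=p\,a\otimes a$. For a free pair with $a<b$, we have
\begin{equation}
\tau^2(a\otimes b)=p\,a\otimes b+p(p-1)\,b\otimes a=\big(p+(p-1)\tau\big)(a\otimes b),
\end{equation}
so that~\eqref{eq:hecke} holds on $a\otimes b$, and therefore on $b\otimes a=p^{-1}\tau(a\otimes b)$. For a bound pair, it holds on $\omega_{a,b}$ by what we have just seen, and on $a\otimes b-\omega_{a,b}$ by~\eqref{eq:bound}. Finally, $A$ is commutative, so $\mu_2$ sends each line of~\eqref{eq:tau} to $p\,ab$.
\end{proof}

Let $K\subseteq V^{\otimes3}$ be the span of the words having at least one letter in $\B_0$. This subspace is stable under $\tau_1$ and $\tau_2$. Indeed, on a free pair $\tau$ only rearranges the letters, and when $\tau_j$ acts on a bound pair, the letter from $\B_0$ is in the remaining position.

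\begin{lemma}\label{lem:straighten}
Let $W=V^{\otimes k}$ with $k\ge2$, or let $W=K$ and $k=3$. Then
\begin{equation}\label{eq:straighten}
W\cap\ker\mu_k=\sum_{j=1}^{k-1}(\tau_j-p)W .
\end{equation}
\end{lemma}
\begin{proof}
Denote the right-hand side by $J$. It is contained in the left-hand side by Lemma~\ref{lem:hecke}. From~\eqref{eq:tau} and~\eqref{eq:bound}, we obtain
\begin{align}
a\otimes b-b\otimes a&=-(\tau-p)(a\otimes b)&&\text{if $(a,b)$ is free and $a>b$},\label{eq:move1}\\
a\otimes b-\omega_{a,b}&=-\tfrac{1}{1+p}(\tau-p)(a\otimes b-\omega_{a,b})&&\text{if $(a,b)$ is bound}.\label{eq:move2}
\end{align}
A word of $W$ which is not normal contains adjacent letters $a\otimes b$ of one of these two kinds. We replace them by $b\otimes a$ or by $\omega_{a,b}$, respectively. The result lies in $W$, and by~\eqref{eq:move1} and~\eqref{eq:move2} it is congruent to the original word modulo $J$.

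The second replacement lowers the number of letters outside $\B_0$. The first one preserves this number and lowers the number of inversions. By induction, every element of $W$ is congruent modulo $J$ to a linear combination of normal words. If the element belongs to $\ker\mu_k$, then this combination is zero by (B1).
\end{proof}

\subsection{The Yang--Baxter equation}

\begin{theorem}\label{thm:main}
Let $A$ be a connected graded commutative algebra with a block basis $\B$, and let $p$ be admissible. Assume that $p=1$ or that $\B$ is narrow. Then the operator~\eqref{eq:tau} is a braiding of Hecke type on $V=A^1$, and $\NA(V)\simeq A$ as graded algebras.
\end{theorem}
\begin{proof}
Once the Yang--Baxter equation is known, the remaining statements follow from Lemmas~\ref{lem:hecke}, \ref{lem:straighten} and~\ref{lem:recognition}. Thus we have to show that the operator $D$ of Lemma~\ref{lem:defect} annihilates every word of length three. There are three cases.

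\emph{Words in which no block occurs twice.}
If such a word $a\otimes b\otimes c$ is weakly increasing, then only the first line of~\eqref{eq:tau} is used, and
\begin{equation}
\tau_1\tau_2\tau_1(a\otimes b\otimes c)=p^3\,c\otimes b\otimes a=\tau_2\tau_1\tau_2(a\otimes b\otimes c).
\end{equation}
Any rearrangement of this word is reached by successively exchanging increasing pairs of adjacent letters. Each exchange is an application of $p^{-1}\tau_1$ or $p^{-1}\tau_2$. By Lemma~\ref{lem:defect}, all the rearrangements lie in $\ker D$.

\emph{Words in which a block $\B_i$ occurs exactly twice.}
Let $V_i$ be the span of $\B_0\cup\B_i$ if $p=1$, and the span of $\{x_i^-,x_i^+\}\cup\B_i$ if $p\ne1$. By (B2) or (B3), respectively,
\begin{equation}\label{eq:inVi}
\tau(a\otimes b)\in V_i\otimes V_i,\qquad\forall a,b\in\B_i .
\end{equation}
A letter $c\notin\B_i$ is either smaller or larger than all the elements of $\B_i$. For all $v\in V_i$, we have
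\begin{equation}\label{eq:pass}
\tau(c\otimes v)=p\,v\otimes c\quad\text{if }c<\B_i,\qquad
\tau(v\otimes c)=p\,c\otimes v\quad\text{if }c>\B_i .
\end{equation}
Indeed, $c$ forms a free pair with each basis vector $v$ of $V_i$. If $p=1$, then $\tau$ is the flip on all free pairs. If $p\ne1$, then $c\le x_i^-\le v$ in the first case and $v\le x_i^+\le c$ in the second.

Let $a,b\in\B_i$. From~\eqref{eq:inVi} and~\eqref{eq:pass}, we get
\begin{align}
\tau_1\tau_2\tau_1(c\otimes a\otimes b)&=p^2\,\tau(a\otimes b)\otimes c=\tau_2\tau_1\tau_2(c\otimes a\otimes b)&&\text{if }c<\B_i,\\
\tau_1\tau_2\tau_1(a\otimes b\otimes c)&=p^2\,c\otimes\tau(a\otimes b)=\tau_2\tau_1\tau_2(a\otimes b\otimes c)&&\text{if }c>\B_i .
\end{align}
By~\eqref{eq:pass}, the letter $c$ can be moved to the other two positions by applying $p^{-1}\tau_1$ and $p^{-1}\tau_2$. Lemma~\ref{lem:defect} shows that these words are in $\ker D$ as well.

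\emph{Words with all three letters in one block.}
Let $w$ be such a word. The first two cases show that
\begin{equation}\label{eq:DK}
D|_K=0 .
\end{equation}
By~\eqref{eq:bound}, both $(\tau_1+1)w$ and $(\tau_2+1)w$ belong to $K$. As $K$ is stable under $\tau_1$ and $\tau_2$, the vectors $\tau_1\tau_2\tau_1w$ and $\tau_2\tau_1\tau_2w$ are both congruent to $-w$ modulo $K$. Hence
\begin{equation}
\xi:=Dw\in K .
\end{equation}
Moreover, \eqref{eq:DK} gives $D\tau_1w=D\tau_2w=-\xi$. Substituting this into~\eqref{eq:defect}, we find
\begin{equation}\label{eq:xi-invariant}
\tau_1\xi=\tau_2\xi=p\,\xi .
\end{equation}

On the other hand, $\mu_3D=(p^3-p^3)\mu_3=0$ by Lemma~\ref{lem:hecke}. Lemma~\ref{lem:straighten} with $W=K$ therefore gives
\begin{equation}\label{eq:xi-relation}
\xi=(\tau_1-p)\xi_1+(\tau_2-p)\xi_2,\qquad \xi_1,\xi_2\in K .
\end{equation}
By~\eqref{eq:DK}, the two operators
\begin{equation}
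(1+\tau_2+\tau_1\tau_2)(1+\tau_1)\qquad\text{and}\qquad(1+\tau_1+\tau_2\tau_1)(1+\tau_2)
\end{equation}
have the same restriction $\Sigma$ to $K$. Equations~\eqref{eq:hecke} and~\eqref{eq:xi-relation} imply that $\Sigma\xi=0$, whereas~\eqref{eq:xi-invariant} implies that $\Sigma\xi=[3]_p^!\,\xi$. Since $p$ is admissible, $\xi=0$.
\end{proof}

\begin{remark}
If $\B$ is narrow, then one and the same algebra $A$ acquires a braided Hopf structure for every admissible $p$. The parameter enters the coproduct. For a normal word $u\otimes v$, for example,
\begin{equation}\label{eq:coproduct}
\Delta(uv)=uv\otimes1+u\otimes v+p\,v\otimes u+1\otimes uv .
\end{equation}
\end{remark}

\begin{remark}
Suppose that $n=1$ and $\B_0=\{x\}$ with $x<\B_1$. Identifying $V$ with the finite-dimensional algebra $A/(x-1)$, we can write~\eqref{eq:tau} as
\begin{equation}
\tau(a\otimes b)=1\otimes ab+p\,ab\otimes1-a\otimes b .
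\end{equation}
This is the operator of~\cite{Nus,DN}. All the domains of Section~\ref{sec:domains} have $|\B_0|\ge2$.
\end{remark}

\section{Rigidity and homological properties}\label{sec:rigid}

We keep the assumptions of Theorem~\ref{thm:main}, and we put
\begin{equation}
m:=|\B_0|,\qquad d_i:=|\B_i|,\quad 1\le i\le n .
\end{equation}

\begin{proposition}\label{prop:rigid}
The braiding~\eqref{eq:tau} is rigid if and only if $d_1=\dots=d_n=1$.
\end{proposition}
\begin{proof}
Give weight $0$ to the letters of $\B_0$, weight $1$ to the other letters, and the opposite weights to the dual basis vectors. Let $\bar\tau$ be the operator obtained from~\eqref{eq:tau} by deleting the sum in the third line. Then $\bar\tau$ preserves the total weight, and $\tau-\bar\tau$ strictly lowers it. By~\eqref{eq:flat}, the same holds for $\bar\tau^\flat$ and $\tau^\flat-\bar\tau^\flat$. Thus $\tau^\flat$ is block triangular, and it is invertible if and only if $\bar\tau^\flat$ is.

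For distinct $a,u\in\B$, we have
\begin{equation}\label{eq:flat-off}
\bar\tau^\flat(u^*\otimes a)=
\begin{cases}
p\,a\otimes u^*&\text{if $(a,u)$ is free and $a<u$};\\
a\otimes u^*&\text{if $(a,u)$ is free and $a>u$};\\
0&\text{if $(a,u)$ is bound}.
\end{cases}
\end{equation}
If some $d_i$ exceeds $1$, then the last case occurs, and $\bar\tau^\flat$ has a kernel. If all the $d_i$ equal $1$, then it does not occur, and
\begin{equation}\label{eq:flat-diag}
\bar\tau^\flat(a^*\otimes a)=\varepsilon_a\,a\otimes a^*+(p-1)\sum_{b<a}b\otimes b^*,
\end{equation}
where $\varepsilon_a=p$ for $a\in\B_0$ and $\varepsilon_a=-1$ otherwise. Formulas~\eqref{eq:flat-off} and~\eqref{eq:flat-diag} show that $\bar\tau^\flat$ is invertible.
\end{proof}

\begin{proposition}\label{prop:homological}
The algebra $A$ is noetherian and Cohen--Macaulay of GK dimension $m$, with
\begin{equation}\label{eq:hilbert}
h_A(t)=\frac{(1+d_1t)\cdots(1+d_nt)}{(1-t)^m}.
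\end{equation}
If $n\ge1$, then its global dimension is infinite. It is Gorenstein if and only if $d_1=\dots=d_n=1$.
\end{proposition}
\begin{proof}
By (B1), the set $\B_0$ generates a polynomial subalgebra $S$, and $A$ is a free $S$-module. A basis is formed by the products which involve at most one letter from each block. This proves the first statement. For $n\ge1$, the function $1/h_A(t)$ has a pole at $t=-1/d_1$, so Lemma~\ref{lem:hilbert} gives the second one.

The elements of $\B_0$ form a regular sequence in $A$ with a finite-dimensional quotient. Hence $A$ is Gorenstein if and only if this quotient has a one-dimensional socle, see~\cite[Chapter~3]{BH}. Let $U_i$ be the span of $\B_i$. By (B1) and (B2),
\begin{equation}
A/(\B_0)\simeq\bigotimes_{i=1}^n(\F\oplus U_i),\qquad U_i^2=0 .
\end{equation}
The socle of this algebra is $U_1\otimes\dots\otimes U_n$, which has dimension $d_1\cdots d_n$.
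\end{proof}

\section{Singular Nichols domains}\label{sec:domains}

\subsection{Rigid braidings}
Let $S$ be a polynomial algebra with variables of degree one. For quadratic forms $f_1,\dots,f_n\in S$, we set
\begin{equation}\label{eq:Af}
A(f_1,\dots,f_n):=S[z_1,\dots,z_n]/(z_1^2-f_1,\dots,z_n^2-f_n),\qquad \deg z_i=1 .
\end{equation}
This is a free $S$-module on the squarefree monomials in $z_1,\dots,z_n$. Therefore, with any linear order, the generators form a block basis, where $\B_0$ consists of the variables of $S$ and $\B_i=\{z_i\}$.

\begin{theorem}\label{thm:counterexample}
Let $n\ge1$, and let $p\in\F^\times$ be admissible. The algebra
\begin{equation}\label{eq:Cn}
C_n:=\F[x_0,\dots,x_n,z_1,\dots,z_n]/(z_i^2-x_{i-1}x_i\mid 1\le i\le n)
\end{equation}
is the Nichols algebra of a rigid braiding of Hecke type with parameter $p$ on a space of dimension $2n+1$. It is a noetherian domain of GK dimension $n+1$ and infinite global dimension. In particular, a Nichols domain of finite GK dimension need not be Artin--Schelter regular.
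\end{theorem}
\begin{proof}
The block basis
\begin{equation}
x_0<z_1<x_1<\dots<z_n<x_n
\end{equation}
is narrow. Theorem~\ref{thm:main} and Propositions~\ref{prop:rigid} and~\ref{prop:homological} give all the statements except that $C_n$ is a domain. For this, consider the algebra homomorphism
\begin{equation}
C_n\to\F[u_0,\dots,u_n],\qquad x_i\mapsto u_i^2,\quad z_i\mapsto u_{i-1}u_i .
\end{equation}
It sends each basis element $x_0^{k_0}\cdots x_n^{k_n}z_1^{\epsilon_1}\cdots z_n^{\epsilon_n}$, with $\epsilon_i\in\{0,1\}$, to a monomial. The parities of the exponents of $u_0,\dots,u_{n-1}$ successively determine $\epsilon_1,\dots,\epsilon_n$, and then the $k_i$ are determined too. Hence the homomorphism is injective.
\end{proof}

\begin{remark}
Admissible parameters exist unless $\F$ is algebraic over a finite field. Thus Theorem~\ref{thm:counterexample} also gives counterexamples in every positive characteristic.
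\end{remark}

For $p=1$, the quadratic forms in~\eqref{eq:Af} can be chosen freely.

\begin{proposition}\label{prop:quadrics}
Let $\F$ have characteristic zero. For arbitrary quadratic forms $f_1,\dots,f_n$, the algebra $A(f_1,\dots,f_n)$ is the Nichols algebra of a rigid braiding with $\tau^2=1$. If the forms are nonzero, squarefree and pairwise coprime, then it is a domain.
\end{proposition}
\begin{proof}
The first statement follows from Theorem~\ref{thm:main} with $p=1$ and Proposition~\ref{prop:rigid}. Let $L$ be the field of fractions of $S$. Being free over $S$, our algebra embeds into
\begin{equation}\label{eq:kummer}
L[z_1,\dots,z_n]/(z_1^2-f_1,\dots,z_n^2-f_n).
\end{equation}
Under the stated assumptions, no nonempty product of distinct $f_i$ is a square in $L$. By Kummer theory, $L(\sqrt{f_1},\dots,\sqrt{f_n})$ has degree $2^n$ over $L$, so that~\eqref{eq:kummer} is a field.
\end{proof}

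\begin{remark}
Taking $n=1$ and $f_1=x_1^2+\dots+x_m^2$ with $m\ge4$, we obtain a factorial domain, see~\cite[Exercise~II.6.5]{Har}. Hence unique factorisation does not force a Nichols algebra to be regular either.
\end{remark}

\begin{theorem}\label{thm:singular}
Let $\F$ be algebraically closed of characteristic zero, and let $Y$ be a projective variety over $\F$, possibly reducible. There is a rigid braiding with $\tau^2=1$ such that $\NA(V)$ is a commutative domain of finite GK dimension and the reduced singular locus of $\Proj\NA(V)$ is isomorphic to $Y$.
\end{theorem}
\begin{proof}
For large $e$, the variety $Y$ is the zero set of forms of degree $2e$. Its image under the $e$-th Veronese embedding is then the zero set of quadratic forms. We add two more coordinates, and we add their squares to the equations. In this way, we may assume that $Y\subset\PP^{m-1}$ has codimension at least two and is the base locus of a linear system of quadrics.

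Let $f_1,\dots,f_m$ be general members of this system. We apply Bertini's theorem repeatedly on the complement $U$ of $Y$, where the system has no base points. It shows that, for every $I\subseteq\{1,\dots,m\}$, the subscheme of $U$ given by $f_i=0$, $i\in I$, is either empty or smooth of codimension $|I|$. As $Y$ contains no hypersurface, the $f_i$ are squarefree and pairwise coprime. By Proposition~\ref{prop:quadrics}, the algebra $A:=A(f_1,\dots,f_m)$ is a Nichols domain for a rigid braiding with $\tau^2=1$. Its GK dimension is $m$.

The variety $Z:=\Proj A\subset\PP^{2m-1}$ is a complete intersection of the $m$ quadrics $z_i^2-f_i$. At each point $[x:z]\in Z$ we have $x\ne0$, and the $i$-th row of the Jacobian matrix is
\begin{equation}
2z_i\,dz_i-df_i(x).
\end{equation}
Only this row involves $dz_i$. Hence the point is singular if and only if the covectors $df_i(x)$, taken over the indices $i$ with $f_i(x)=0$, are linearly dependent.

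If $[x]\in U$, then these covectors are independent by the choice of the $f_i$. If $[x]\in Y$, then $z=0$ and all the $m$ indices occur. By Euler's identity, each $df_i(x)$ annihilates $x$, so the $m$ covectors lie in a space of dimension $m-1$. The singular locus of $Z$ is therefore $\{[x:0]\mid[x]\in Y\}\simeq Y$.
\end{proof}

\subsection{Non-rigid braidings}
The algebras~\eqref{eq:Af} are Gorenstein. Larger blocks give domains without this property.

\begin{theorem}\label{thm:veronese}
Let $d\ge2$, let $p$ be admissible, and let $V$ have the basis $e_0,\dots,e_d$. The formula
\begin{equation}\label{eq:veronese}
\begin{gathered}
\tau(e_i\otimes e_j)=e_r\otimes e_s+p\,e_s\otimes e_r-e_i\otimes e_j,\\
r:=\max(0,i+j-d),\qquad s:=\min(d,i+j),
\end{gathered}
\end{equation}
defines a braiding whose Nichols algebra is the Veronese subalgebra
\begin{equation}
\F[u^d,u^{d-1}v,\dots,v^d]\subset\F[u,v].
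\end{equation}
For $d\ge3$, this is a Nichols domain of GK dimension two which is not Gorenstein.
\end{theorem}
\begin{proof}
Put $e_i=u^{d-i}v^i$, order these elements by their indices, and set
\begin{equation}
\B_0=\{e_0,e_d\},\qquad \B_1=\{e_1,\dots,e_{d-1}\}.
\end{equation}
Every monomial in $u,v$ of degree divisible by $d$ is uniquely of the form $e_0^ke_d^l$ or $e_0^ke_ie_d^l$ with $0<i<d$. This is condition (B1). For all $i$ and $j$, we have $e_ie_j=e_re_s$, where $r\le s$ and either $r=0$ or $s=d$. Hence $e_r\otimes e_s$ is normal, and (B2) and (B3) hold.

For a bound pair, \eqref{eq:veronese} is the third line of~\eqref{eq:tau}. For a free pair, we have $r=\min(i,j)$ and $s=\max(i,j)$, and~\eqref{eq:veronese} becomes the first or the second line. It remains to apply Theorem~\ref{thm:main} and Proposition~\ref{prop:homological} with $m=2$ and $d_1=d-1$.
\end{proof}

We finish by writing out examples with three and four generators.

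\subsection{The case \texorpdfstring{$\dim(V)=3$}{dim(V)=3}}
For the cone $C_1=\F[x,y,z]/(z^2-xy)$, we omit the tensor signs and order the letters as $(x,z,y)$. The braiding is
\begin{equation}\label{eq:three}
\big(\tau(ab)\big)_{a,b}=
\begin{pmatrix}
p\,xx&p\,zx&p\,yx\\
xz+(p-1)zx&-zz+xy+p\,yx&p\,yz\\
xy+(p-1)yx&zy+(p-1)yz&p\,yy
\end{pmatrix},
\end{equation}
which reduces to~\eqref{eq:cone-braiding} at $p=1$. The only word covered by the third case in the proof of Theorem~\ref{thm:main} is $zzz$. A direct computation shows that both sides of~\eqref{eq:ybe} send it to
\begin{equation}
-zzz+xyz-xzy+zxy+p^2(yxz+zyx)+p^2(p-2)\,yzx .
\end{equation}

Without the terms $xy+p\,yx$ in the middle entry of~\eqref{eq:three}, the element $z^2$ would be primitive in $T(V)$, and $z$ would be nilpotent in the Nichols algebra. With these terms, formula~\eqref{eq:coproduct} shows that the primitive element is $z^2-xy$. The Hilbert series is $(1+t)/(1-t)^2$ in both cases, but the second algebra has no zero divisors.

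\begin{remark}
Over an algebraically closed field, a quadratic counterexample needs at least three generators. The case of one generator is clear. With two generators, the relation space of a domain contains no nonzero decomposable tensor. These tensors form a quadric in $\PP(V\otimes V)$, so the relation space has dimension at most one. If it is zero, then the algebra is free and has infinite GK dimension. Otherwise, it is spanned by a tensor of rank two, and the algebra is a quantum or a Jordan plane, which is regular~\cite{ArS}.
\end{remark}

\subsection{The case \texorpdfstring{$\dim(V)=4$}{dim(V)=4}}
Let $\F$ be algebraically closed of characteristic zero, and let $\lambda\in\F\setminus\{0,\pm1\}$. Put $l:=x-y$ and $l':=x-\lambda^2y$. On the space with the basis $x,y,z_1,z_2$, let $\tau$ flip all tensor products of two basis vectors, except for
\begin{equation}
\tau(z_1\otimes z_1)=-z_1\otimes z_1+x\otimes y+y\otimes x,\qquad
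\tau(z_2\otimes z_2)=-z_2\otimes z_2+l\otimes l'+l'\otimes l .
\end{equation}
By Proposition~\ref{prop:quadrics}, this is a rigid braiding, and
\begin{equation}
\NA(V)\simeq\F[x,y,z_1,z_2]/(z_1^2-xy,\ z_2^2-ll')
\end{equation}
is a domain. The two quadratic forms $xy$ and $ll'$ have four distinct zeros in $\PP^1$, so $\Proj\NA(V)$ is smooth by the Jacobian criterion. In the chart $y=1$, it is the curve
\begin{equation}
z_2^2=(z_1^2-1)(z_1^2-\lambda^2),
\end{equation}
which has genus one. Any four distinct points of $\PP^1$ can be moved to the position $\pm1,\pm\lambda$, so every elliptic curve over $\F$ arises in this way. The field of fractions of $\NA(V)$ contains the function field of this curve, and hence it is not purely transcendental over $\F$.

Two further examples with four generators are the cone $z^2=x_1^2+x_2^2+x_3^2$ over a smooth quadric surface, whose braiding is rigid, and the cone over the twisted cubic, which is the case $d=3$ of Theorem~\ref{thm:veronese}.

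\section{Conclusions and Discussion}

We have shown that a commutative graded algebra with a block basis is a Nichols algebra in characteristic zero, and that a narrow block basis gives a one-parameter family of such structures. The braiding is rigid exactly when the algebra is Gorenstein, and the global dimension is infinite as soon as one block is present. Many of these algebras are domains, so finite GK dimension and the absence of zero divisors do not imply Artin--Schelter regularity for Nichols algebras. The implication is not restored by assuming that the braiding is rigid and involutive and that the algebra is commutative and factorial.

The following questions are not settled here:
\begin{itemize}
\item whether regularity holds for Nichols domains of finite GK dimension attached to Yetter--Drinfel'd modules over arbitrary groups, over an algebraically closed field;
\item whether a Nichols domain of finite GK dimension with a rigid braiding must satisfy the Gorenstein condition;
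\item which complete intersections of quadrics, beyond those of the form~\eqref{eq:Af}, are Nichols algebras.
\end{itemize}

\end{document}
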